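\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ys}{\overline{Y}}

\begin{document}

\title[Renewal of singularity sets: a short proof]{A short proof of the
renewal of singularity sets of independent random cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random measures, multiplicative cascades, large deviations,
multifractal analysis}
\subjclass[2020]{60G57, 60F10, 28A80}

\begin{abstract}
We give a short proof of the theorem of Barral and Seuret on the growth
speed in the H\"older singularity sets of the rescaled copies of an
independent random cascade. The weights of all the analyzing measures are
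dominated by a single mixture, and Taylor's formula shows that the
domination gains an exponential factor on atypical intervals. This provides
at once the large deviation bound and its uniformity in the exponent.
Neighboring intervals are handled through a common ancestor, with a rough
bound on the masses. No boundedness of the weights is needed. The improved
growth speed along typical points follows, almost surely for all exponents
simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of generations after which the
multifractal behavior of a random cascade, and of each of its rescaled
copies, can be read on the $b$-adic grid. Barral and Seuret estimated this
number in \cite{BS}. Our purpose is to obtain their estimate by a shorter
and more elementary argument.

Independent random cascades were introduced by Mandelbrot \cite{M} and first
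studied rigorously by Kahane and Peyri\`ere \cite{KP}. Their multifractal
analysis \cite{HW,Mol,B} rests on a concave function $\tau$ and on a family of
analyzing measures $\mu_q$, indexed by an open interval $J$. For
$\mu_q$-almost every point, the interval of generation $n$ containing that
point has $\mu$-mass $b^{-n(\tau'(q)+o(1))}$.

\subsection*{Growth speed of the rescaled copies}

Replace the $o(1)$ by a prescribed tolerance $\eps_n$, and impose the estimate
on a fixed number of neighboring intervals as well. The \emph{growth speed}
is the first generation from which these requirements hold on a set carrying
half of the mass of $\mu_q$. Each $b$-adic interval $I_w$ carries a copy
$\mu^w$ of $\mu$, and the problem is to bound the growth speeds of the $b^j$
copies of generation $j$, for all $q$ at the same time. Bounds of this kind
enter the study of heterogeneous ubiquity \cite{BSU} and of L\'evy processes
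in multifractal time \cite{BSL}. Random Gibbs measures are considered in
\cite{BSG}.

\subsection*{The results in simplified form}

The main theorem of \cite{BS} is its Theorem~2 (we use the numbering of the
arXiv version). Here is a special case.

\medskip
\noindent{\bf Theorem A} (Barral and Seuret){\bf .} {\em Let
$\eps_n=(\log n)^{-\eta}$ and $\eta'>2\eta>0$. Let $K$ be a compact subinterval
of $J\cap\mathbb{R}_+$ (resp. $J\cap\mathbb{R}_-$), and let the weights of the
cascade be bounded away from $0$ (resp. $\infty$). Almost surely, for large
$j$, all the copies of generation $j$ have growth speed at most
$j(\log j)^{\eta'}$ at every $q\in K$.}
\medskip

We prove the full theorem as a consequence of the following statement, in
which $\sigma(p)=\inf_{n\ge p}n\eps_n^2$.

\medskip
\noindent{\bf Theorem B.} {\em Suppose that $\eps_n\to0$ and
$n\eps_n^2/\log n\to\infty$. Let $K$ be any compact subinterval of $J$. There
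is $\Lambda>0$ such that, if $\sigma(\mathcal S_j)\ge\Lambda j$, then almost
surely, for large $j$, all the copies of generation $j$ have growth speed at
most $\mathcal S_j$ at every $q\in K$.}
\medskip

The two other main results of \cite{BS}, its Theorems~1 and~3, follow in a few
lines. The complements given in its Theorems~4 to~6 are not considered here.

\subsection*{Comparison with earlier arguments}

The proof in \cite{BS} has three technical parts. Mixed moments of the masses
of two neighboring intervals are computed, by sorting the pairs according to
their last common ancestor. These sums are differentiated in $q$ to control
their supremum. Finally, the left tail of $\inf_{q\in K}\|\mu_q\|$ is derived
from a functional inequality for its Laplace transform, by the methods of
Molchan \cite{Mol} and Liu \cite{L2}. Related estimates for signed and complex
cascades can be found in \cite{BJ,J}.

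None of these three parts is needed below. One deterministic inequality
(Proposition~\ref{mix}) removes the parameter $q$ and gives the large
deviation bound. One rough estimate (Lemma~\ref{rough}), proved by union
bounds, takes care of both the neighbors and the total masses. A rough
estimate suffices because it is only applied over about $n\eps_n^2$
generations, which is negligible compared with the tolerance $n\eps_n$.

Several ingredients are borrowed. Integrating exponential martingales over
their parameter is the method of mixtures of sequential analysis, see Robbins
\cite{R}. Discarding the points close to the ends of a $b$-adic interval is a
familiar way of passing from a grid to balls. Bounding small values by means
of many independent subtrees is classical for branching processes, see
\cite{MO}. Lemma~\ref{moment} and its proof are essentially due to Biggins
\cite{Big}. The concluding Borel--Cantelli argument is that of \cite{BS}.
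Apart from the von Bahr--Esseen inequality, we only quote the basic
properties of the construction of $\mu$ and $\mu_q$, listed as (F1) and (F2)
below.

\smallskip

Section~\ref{general} contains the definitions and the deterministic
estimates. In Section~\ref{cascades} we recall the construction of the
cascades, state Theorems~\ref{full}, \ref{main} and \ref{typical}, and prove
them.

\section{Deterministic estimates for the growth speed}\label{general}

\subsection{Fine level sets and neighboring intervals}

Let $b\ge2$ be an integer, $\A=\{0,\dots,b-1\}$ and
$\A^*=\bigcup_{n\ge0}\A^n$. For $w\in\A^n$, let $i(w)$ be the integer with
digits $w$ in base $b$, and $I_w=[i(w)b^{-n},(i(w)+1)b^{-n}]$. For
$t\in[0,1]$, let $w^{(n)}(t)$ be the word $w\in\A^n$ with
$i(w)=\min([b^nt],b^n-1)$, so that $t\in I_w$.

Fix an integer $N\ge1$, a fraction $f\in(0,1)$ and a positive sequence
$(\eps_n)_{n\ge1}$. Two words $v,w$ of the same length are \emph{neighbors} if
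$|i(v)-i(w)|\le N$. In particular, a word is its own neighbor. Let $\nu,\nu'$
be finite measures with support $[0,1]$ and let $\alpha\in\mathbb R$. We
denote by $E^\nu_{\alpha,p}$ the set of $t\in[0,1]$ such that
\begin{equation}\label{level}
|\log_b\nu(I_w)+n\alpha|\le n\eps_n
\quad\text{for every neighbor $w$ of $w^{(n)}(t)$}
\end{equation}
holds for all $n\ge p$. We put $E^\nu_\alpha=\bigcup_{p\ge1}E^\nu_{\alpha,p}$
and define the growth speed
$$
GS(\nu',\nu,\alpha)=\inf\big\{p\ge1:\ \nu'(E^\nu_{\alpha,p})\ge
f\|\nu'\|\big\}.
$$
For $f=1/2$ this is the quantity studied in \cite{BS}. (The factor $\|\nu'\|$
is omitted from the display in Section~2.2 of that paper, but it is present
in its introduction and in its proofs.)

Let $\partial_m$ be the set of $v\in\A^m$ with $i(v)<N$ or $i(v)\ge b^m-N$.
It has at most $2N$ elements. Since $i(uv)=b^mi(u)+i(v)$ for $v\in\A^m$,
\begin{equation}\label{ancestor}
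\text{if $v\in\A^m\setminus\partial_m$, every neighbor of $uv$ has the form
$uv'$ with $v'\in\A^m$.}
\end{equation}

\subsection{Domination by a mixture}\label{mixture}

Let $\tau$ be a $C^2$ function on an open interval $J$, and let $K\subset J$
be a compact interval. Choose $r\in(0,1]$ such that
$K'=K+[-2r,2r]\subset J$, and $L\ge1$ such that $|\tau''|\le L$ on $K'$.

\begin{proposition}\label{mix}
Let $n\ge1$, $x\in\mathbb R$ and $g(s)=n\tau(s)+sx$. If $q\in K$,
$0\le\eps\le r$ and $|g'(q)|\ge n\eps$, then
$$
b^{g(q)}\le \frac{b^{2L}}{r}\,\sqrt n\; b^{-n\eps^2/(8L)}
\int_{K'}b^{g(s)}\,ds .
$$
\end{proposition}

\begin{proof}
Consider the numbers $y$ having the sign of $g'(q)$ (positive if $g'(q)=0$)
and such that $0\le|y|-\eps/(4L)\le r/\sqrt n$. They form an interval of
length $r/\sqrt n$. They satisfy $q+y\in K'$ and
$y^2\le\eps^2/(8L^2)+2/n$. By Taylor's formula,
$$
g(q+y)-g(q)\ge yg'(q)-Lny^2\ge
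\frac{n\eps^2}{4L}-\frac{n\eps^2}{8L}-2L .
$$
Integrating $b^{g(q+y)}$ over these $y$ gives the result.
\end{proof}

\section{The results for independent random cascades}\label{cascades}

\subsection{The cascades}

Let $W=(W_0,\dots,W_{b-1})$ be a random vector with positive components and
$\sum_i\E(W_i)=1$, and let $(W(v))_{v\in\A^*}$ be independent copies of $W$.
Write $v|k$ for the prefix of length $k$ of $v$, and set
$$
Q(v)=\prod_{k=0}^{|v|-1}W_{v_{k+1}}(v|k),\qquad
\tau(q)=-\log_b\E\Big(\sum_{i=0}^{b-1}W_i^q\Big).
$$
If $X$ is a variable, an event or a measure built from the weights
$(W(v))_v$, then $X^u$ denotes the same object built from $(W(uv))_v$. The
copies $X^u$, $u\in\A^n$, are independent, distributed like $X$, and
independent of $(W(v))_{|v|<n}$.

As in \cite{BS}, the cascade $\mu$ is of one of two types. If $\tau'(1^-)>0$,
it is the weak limit of the measures with density $b^nQ(v)$ on $I_v$,
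$v\in\A^n$. In the critical case, where $\tau'(1^-)=0$ and $\tau$ is finite at
some point larger than $1$, it is defined by
$\mu(I_v)=-\lim_n\sum_{v'\in\A^n}Q(vv')\log Q(vv')$. In both cases the
following is known \cite{KP,DL,B,L1}.

\smallskip
\noindent{\bf (F1)} The mass $Y=\|\mu\|$ satisfies $\E(Y^{1/2})<\infty$.
Almost surely, $Y>0$ and $\mu(I_{uv})=Q(u)\mu^u(I_v)$ for all $u,v\in\A^*$.

\subsection{The analyzing measures}

The function $\tau$ is analytic in the interior of $\{\tau>-\infty\}$. There
we put
$$
\alpha(q)=\tau'(q),\qquad\beta(q)=q\tau'(q)-\tau(q),
$$
and $J$ denotes the open interval where $\beta>0$. We assume, as \cite{BS}
does, that $0\in J$. For $q\in J$ and $v\in\A^n$ let
$$
Q_q(v)=b^{n\tau(q)}Q(v)^q,\qquad\text{so that}\qquad
\sum_{v\in\A^n}\E\big(Q_q(v)\big)=1 .
$$
The analyzing measures are provided by \cite{Big,B}.

\smallskip
\noindent{\bf (F2)} Almost surely, for all $q\in J$, the measures with density
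$b^nQ_q(v)$ on $I_v$, $v\in\A^n$, converge weakly to a measure $\mu_q$, and
$\mu_q(I_{uv})=Q_q(u)\mu_q^u(I_v)$ for all $u,v\in\A^*$. The function
$q\mapsto Y_q=\|\mu_q\|$ is continuous and positive on $J$.
\smallskip

In \cite{BS} the exponents $\alpha(q)$ and $\beta(q)$ are written in terms of
the $L^q$-spectrum $\tau_\mu$ of $\mu$. This makes no difference, since
$\tau_\mu=\tau$ on $J$ almost surely \cite{B}. Our proofs do not use this
identity.

\subsection{Statement of the results}

From now on we suppose that
\begin{equation}\label{H}
\eps_n\to0\qquad\text{and}\qquad n\eps_n^2/\log n\to\infty .
\end{equation}
The second condition is equivalent to the assumption of \cite{BS} that
$\sum_n nb^{-an\eps_n^2}<\infty$ for every $a>0$. For $p\ge1$, $w\in\A^*$ and
$q\in J$ we write $\sigma(p)=\inf_{n\ge p}n\eps_n^2$ and
$$
GS^w(q)=\max\Big(GS\big(\mu_q^w,\mu^w,\alpha(q)\big),\,
GS\big(\mu_q^w,\mu_q^w,\beta(q)\big)\Big).
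$$

\begin{theorem}\label{full}
Almost surely, for every $q\in J$, the measure $\mu_q$ is carried by
$E^\mu_{\alpha(q)}\cap E^{\mu_q}_{\beta(q)}$.
\end{theorem}

\begin{theorem}[{\bf Growth speed of all the copies}]\label{main}
Let $K$ be a compact subinterval of $J$. There is $\Lambda>0$ with the
following property. If the integers $\mathcal S_j$ satisfy
$\sigma(\mathcal S_j)\ge\Lambda j$ for large $j$, then almost surely, for
large $j$,
$$
GS^w(q)\le\mathcal S_j\qquad\text{for all $w\in\A^j$ and $q\in K$.}
$$
In particular, given $\eta>0$, one may take
\begin{enumerate}
\item $\mathcal S_j=\big[\exp\big((j(\log j)^\eta)^{1/(1+2\eta)}\big)\big]$ if
$\eps_n\ge n^{-1/2}(\log n)^{1/2+\eta}$ for large $n$;
\item $\mathcal S_j=[j(\log j)^{\eta'}]$, for any $\eta'>2\eta$, if
$\eps_n\ge(\log n)^{-\eta}$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Items (1) and (2) are the conclusions of \cite[Theorem 2]{BS}, where $K$ lies
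on one side of $0$ and the weights satisfy a one-sided bound.
\end{remark}

\begin{theorem}[{\bf Growth speed along typical points}]\label{typical}
Suppose that $\sigma(\mathcal S_j)/\log j\to\infty$. Almost surely, for every
$q\in J$ and $\mu_q$-almost every $t$, one has
$GS^{w^{(j)}(t)}(q)\le\mathcal S_j$ for large $j$.
\end{theorem}

\begin{remark}
By \eqref{H}, $\sigma(p)/\log p\to\infty$. So one may take
$\mathcal S_j=[j(\log j)^{-\kappa}]$, or even $\mathcal S_j=[j^\kappa]$, for
any $\kappa>0$. The first choice is that of \cite[Theorem 3]{BS}, where the
conclusion is obtained for a fixed $q$, or for almost every $q$.
\end{remark}

\subsection{Proof of Theorem~\ref{full}}

In all the proofs, $K$ is a compact subinterval of $J$, and $r$, $K'$, $L$ are
as in Section~\ref{mixture}. The letter $C$ stands for constants depending
only on the law of $W$ and on $K$, $N$, $f$ and $(\eps_n)$. Put
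$\Ys=\sup_{q\in K}Y_q$. We use two lemmas, which are proved in
Section~\ref{lemmas}.

\begin{lemma}\label{moment}
There is $\gamma>1$ such that $\E(\Ys^{\gamma})<\infty$.
\end{lemma}

\begin{lemma}\label{rough}
There is $D>0$ such that, for all $m\ge1$, the event
$$
G_m=\big\{|\log_b\nu(I_v)|\le Dm\ \text{ for all $v\in\A^m$ and }
\nu\in\{\mu\}\cup\{\mu_q:q\in K\}\big\}
$$
satisfies $\P(G_m^c)\le Cb^{-m}$.
\end{lemma}

For $u\in\A^k$ with $k\ge1$, define
$$
M(u)=\int_{K'}Q_s(u)\,ds,\qquad\Delta_q(u)=\log_bQ(u)+k\alpha(q).
$$
Then $\sum_{u\in\A^k}\E(M(u))=|K'|$. Proposition~\ref{mix}, applied with
$x=\log_bQ(u)$, shows that for $q\in K$ and $0\le\eps\le r$,
\begin{equation}\label{dom}
Q_q(u)\le C\sqrt k\;b^{-k\eps^2/(8L)}M(u)\qquad\text{whenever }
|\Delta_q(u)|\ge k\eps .
\end{equation}
With $\eps=0$, this applies to every $u$.

Let $B_n(q)$ be the set of points $t$ at which \eqref{level} fails for
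$(\nu,\alpha)=(\mu,\alpha(q))$ or for $(\nu,\alpha)=(\mu_q,\beta(q))$. The
three theorems rest on the next estimate.

\begin{proposition}\label{key}
There are $c>0$, $n_0\ge2$ and random variables $(R_n)_{n\ge n_0}$, built from
the weights, such that $\E(R_n)\le n^{-2}b^{-cn\eps_n^2}$ and, almost surely,
$\mu_q(B_n(q))\le R_n$ for all $q\in K$.
\end{proposition}

\begin{proof}
Let $\bar q=\max(1,\max_{K}|q|)$ and set
$$
m=\lceil n\eps_n^2\rceil,\qquad\ell=n-m,\qquad\eps=\eps_n/(2\bar q).
$$
By \eqref{H}, $m=o(n\eps_n)$. Hence, for large $n$, we have $\ell\ge n/2$,
$\eps\le r$ and
\begin{equation}\label{small}
\big(D+\max_K|\alpha|+\max_K\beta\big)\,m\le n\eps_n/2 .
\end{equation}
For $q\in K$, $u\in\A^\ell$ and $v'\in\A^m$, (F1) and (F2) give
\begin{align*}
\log_b\mu(I_{uv'})+n\alpha(q)&=\Delta_q(u)+m\alpha(q)+\log_b\mu^u(I_{v'}),\\
\log_b\mu_q(I_{uv'})+n\beta(q)&=q\Delta_q(u)+m\beta(q)+\log_b\mu_q^u(I_{v'}).
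\end{align*}
If $|\Delta_q(u)|<\ell\eps$ and $G_m^u$ occurs, then by \eqref{small} both
expressions are at most $n\eps_n$ in absolute value, for every $v'$. Now let
$t\in B_n(q)$ and write $w^{(n)}(t)=uv$ with $u\in\A^\ell$ and $v\in\A^m$. In
view of \eqref{ancestor},
$$
|\Delta_q(u)|\ge\ell\eps,\qquad\text{or}\qquad G_m^u\text{ fails},
\qquad\text{or}\qquad v\in\partial_m .
$$
In the first two cases we cover $t$ by $I_u$, and in the third by $I_{uv}$.
Since $\mu_q(I_w)\le Q_q(w)\Ys^w$ for every word $w$, \eqref{dom} bounds
$\mu_q(B_n(q))$ by
$$
R_n=C\sqrt n\sum_{u\in\A^\ell}\Big(M(u)\Ys^u
\big(b^{-\ell\eps^2/(8L)}+\mathbf 1_{(G_m^u)^c}\big)
+\sum_{v\in\partial_m}M(uv)\Ys^{uv}\Big),
$$
which does not depend on $q$.

The $b$ numbers $b^{\tau(s)}\E(W_i^s)$ are positive, continuous in $s$, and
add up to $1$. So they are bounded on $K'$ by some $\theta<1$, and for
$v\in\A^m$,
$$
\sum_{u\in\A^\ell}\E\big(M(uv)\big)=\int_{K'}\E\big(Q_s(v)\big)\,ds\le
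|K'|\theta^m .
$$
By H\"older's inequality and the two lemmas,
$\E(\Ys\,\mathbf 1_{G_m^c})\le Cb^{-(1-1/\gamma)m}$. As $M(w)$ is independent
of $(\Ys^w,G_m^w)$, we obtain
$$
\E(R_n)\le C\sqrt n\,\big(b^{-\ell\eps^2/(8L)}+b^{-(1-1/\gamma)m}
+2N\theta^m\big).
$$
Here $m\ge n\eps_n^2$ and $\ell\eps^2\ge n\eps_n^2/(8\bar q^2)$, so
$\E(R_n)\le C\sqrt n\,b^{-2cn\eps_n^2}$ for some $c>0$. By \eqref{H},
$C\sqrt n\,b^{-cn\eps_n^2}\le n^{-2}$ for large $n$.
\end{proof}

It follows that $\sum_nR_n<\infty$ almost surely. On this event the
Borel--Cantelli lemma gives $\mu_q(\limsup_nB_n(q))=0$ for every $q\in K$.
Since $J$ is a countable union of compact intervals, Theorem~\ref{full} is
proved. \qed

\subsection{Proof of Lemmas~\ref{moment} and~\ref{rough}}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{moment}]
This bound is known (see \cite{Big,J}), and we recall the argument. By
compactness it suffices to consider a neighborhood of a point $q_0\in J$. For
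complex $z$ near $q_0$ and $v\in\A^n$, put
$$
W_{z,i}=\frac{W_i^z}{\E(\sum_kW_k^z)},\qquad
Q_z(v)=\frac{Q(v)^z}{(\E(\sum_kW_k^z))^{n}},\qquad
\varphi(z)=\E\Big(\sum_i|W_{z,i}|^\gamma\Big).
$$
Since $\beta(q_0)>0$, we can fix $\gamma\in(1,2]$ such that $\gamma q_0\in J$
and $\varphi(q_0)=b^{\gamma\tau(q_0)-\tau(\gamma q_0)}<1$. By continuity,
$\varphi\le\lambda<1$ on some disc $|z-q_0|\le2\rho$. The functions
$$
d_n(z)=\sum_{v\in\A^n}Q_z(v)\Big(\sum_iW_{z,i}(v)-1\Big)
$$
are holomorphic near this disc, and $Y_q=1+\sum_{n\ge0}d_n(q)$ for real $q$.
Given $(W(v))_{|v|<n}$, the terms of $d_n(z)$ are independent and centered.
The von Bahr--Esseen inequality \cite{vBE} states that
$\E|\sum X_k|^\gamma\le2\sum\E|X_k|^\gamma$ for independent centered real
variables. Applied to real and imaginary parts, it gives
$\E|d_n(z)|^\gamma\le C\varphi(z)^n\le C\lambda^n$ on the disc. By Cauchy's
formula,
$$
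\sup_{|z-q_0|\le\rho}|d_n(z)|\le\frac1\pi\int_0^{2\pi}
|d_n(q_0+2\rho e^{it})|\,dt .
$$
Thus this supremum has $L^\gamma$ norm at most $C\lambda^{n/\gamma}$, which is
summable in $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rough}]
The variable $Z=\min(Y,\inf_{q\in K}Y_q)$ is positive, so there is $a>0$ with
$\P(Z<a)\le1/2$. Take $h>0$ with $\pm h\in J$, and $D_0$ with
$hD_0=1+2|\tau(h)|+2|\tau(-h)|$. Each of the following events has probability
at most $Cb^{-m}$.

\smallskip
\noindent$\bullet$ $\max(Y,\Ys)>b^{2m}$. This is Markov's inequality for the
moment of order $1/2$.

\smallskip
\noindent$\bullet$ Some $w\in\A^{2m}$ satisfies $|\log_bQ(w)|>D_0m$. The
probability is at most
$$
b^{-hD_0m}\sum_{w\in\A^{2m}}\E\big(Q(w)^h+Q(w)^{-h}\big)
=b^{-hD_0m}\big(b^{-2m\tau(h)}+b^{-2m\tau(-h)}\big)\le2b^{-m}.
$$

\noindent$\bullet$ For some $v\in\A^m$, one has $Z^{vv'}<a$ for all
$v'\in\A^m$. By independence, the probability is at most $b^m2^{-b^m}$.

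\smallskip
Suppose that none of them occurs, and let $v\in\A^m$ and $q\in K$. Then
$\mu(I_v)$ and $\mu_q(I_v)$ are at most $b^{2m}$. Moreover $I_v$ contains an
interval $I_w$ with $w\in\A^{2m}$ and $Z^w\ge a$, so that
$$
\mu(I_v)\ge aQ(w)\ge ab^{-D_0m},\qquad
\mu_q(I_v)\ge aQ_q(w)\ge ab^{-(2|\tau(q)|+D_0|q|)m}.
$$
Hence $G_m$ occurs, provided that the constant $D$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $c_1=c/(D+1)$. For $p\ge n_0$ so large that $m=[c_1\sigma(p)]\ge1$,
consider the event
$$
H_p=G_m\cap\Big\{\sum_{n\ge p}R_n\le(1-f)b^{-Dm}\Big\}.
$$
On $H_p$, for every $q\in K$, we have $Y_q\ge b^{-Dm}$ and therefore
$\mu_q\big(\bigcup_{n\ge p}B_n(q)\big)\le(1-f)Y_q$. The complement of this
union is $E^\mu_{\alpha(q),p}\cap E^{\mu_q}_{\beta(q),p}$. The same holds for
every copy, so that almost surely
\begin{equation}\label{onH}
GS^w(q)\le p\quad\text{for all $q\in K$, whenever $H_p^w$ occurs.}
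\end{equation}
By Proposition~\ref{key}, $\E(\sum_{n\ge p}R_n)\le b^{-c\sigma(p)}\le
b^{-(D+1)m}$. Lemma~\ref{rough} and Markov's inequality then give
\begin{equation}\label{tail}
\P(H_p^c)\le Cb^{-m}+(1-f)^{-1}b^{-m}\le Cb^{-c_1\sigma(p)} .
\end{equation}

Take $\Lambda=2/c_1$. If $\sigma(\mathcal S_j)\ge\Lambda j$ for large $j$, then
$\mathcal S_j\to\infty$, and for large $j$ the probability that
$H^w_{\mathcal S_j}$ fails for some $w\in\A^j$ is at most
$Cb^jb^{-2j}$. The Borel--Cantelli lemma and \eqref{onH} prove the first
assertion.

For large $p$, we have $\sigma(p)\ge(\log p)^{1+2\eta}$ in case (1), and
$\sigma(p)\ge p(\log p)^{-2\eta}$ in case (2). Thus $\sigma(\mathcal S_j)/j$
is at least $(1+o(1))(\log j)^\eta$ in case (1), and at least
$(1+o(1))(\log j)^{\eta'-2\eta}$ in case (2). Both tend to infinity. \qed

\subsection{Proof of Theorem~\ref{typical}}

By \eqref{onH} and by \eqref{dom} with $\eps=0$, for large $j$ and all
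$q\in K$,
$$
\mu_q\big(\{t:\ GS^{w^{(j)}(t)}(q)>\mathcal S_j\}\big)\le
T_j:=C\sqrt j\sum_{w\in\A^j}M(w)\Ys^w\mathbf 1_{(H^w_{\mathcal S_j})^c}.
$$
Independence, H\"older's inequality and \eqref{tail} give
$\E(T_j)\le C\sqrt j\,b^{-c_1(1-1/\gamma)\sigma(\mathcal S_j)}$. This is
summable, so $\sum_jT_j<\infty$ almost surely. On this event the
Borel--Cantelli lemma applies to every $\mu_q$, $q\in K$. It remains to
exhaust $J$ by a sequence of compact intervals. \qed

\end{document}
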